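\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Split scheduling with uniform setup times on three and more machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider minimising total completion time on identical machines when a job may be divided over several machines that work on it simultaneously, and every part needs the same setup time. Schalekamp, Sitters, van der Ster, Stougie, Verdugo and van Zuylen solved this problem for two machines and asked for its complexity, both for three machines and in general. We answer both questions. The three-machine problem can be solved with $O(n^2)$ arithmetic operations, whereas the problem is strongly NP-hard if the number of machines is part of the input. For the latter case we give a polynomial-time approximation scheme, where the best earlier guarantee was $2$. The scheme is fully polynomial for every fixed number of machines.
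\end{abstract}

\section{Introduction}
In scheduling with \emph{job splitting}, a job may be cut into parts, and different machines may process these parts at the same time. We study the case of \emph{uniform setup times}: before each part, its machine is blocked for $s$ time units. Given $m$ identical machines and $n$ jobs with processing times $p_1,\dots,p_n$, the goal is to minimise the sum of the completion times. The problem is denoted by $P|s,split|\sum C_j$. Giving a job an extra machine helps that job, but the extra setup delays the jobs behind it.

The problem was introduced by Schalekamp et al.~\cite{S}, who met it in the planning of disaster relief. Their main theorem is an $O(n\log n)$ algorithm for two machines. It rests on the fact that all unsplit jobs can then be put before all split jobs, and they showed that this fails on three machines. They also gave a $2.781$-approximation algorithm, a polynomial-time approximation scheme (PTAS) for fixed $m$, and NP-hardness proofs for the version with job weights. They left open the complexity of the unweighted problem, singling out the case $m=3$.

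Correa, Verdugo and Verschae~\cite{CVV} improved the ratio to $2$, and obtained constant ratios for weighted jobs and for unrelated machines. More is known for the makespan objective, where Jansen et al.~\cite{JKMR} gave an efficient PTAS for identical machines and Correa et al.~\cite{C} treated unrelated machines. For total completion time we know of no earlier polynomial-time algorithm for any $m\ge3$, no hardness result, and no ratio below $2$ for arbitrary $m$.

Our approach is to read a schedule from its end. As an example, take three machines, $s=1$ and $p=(2,6,8)$. Put job 1 on machine 1, job 2 on machines 2 and 3, and job 3 on machines 1 and 2, and let the parts of each job finish together. The completion times are $3$, $4$ and $8.5$. Now use the same machines in the reverse job order, but with unit processing times and without setups. Jobs $3,2,1$ then finish at times $\frac12,\frac34,\frac32$. These numbers are the rates at which the machine time of each job, setups included, enters the original objective:
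\[
3+4+8.5=\tfrac32(2+1)+\tfrac34(6+2)+\tfrac12(8+2).
\]
The rates do not depend on $p$ or $s$. They generalise the positional weights of unsplit scheduling~\cite{BCS}, and the reversal is akin to the symmetry of two-dimensional Gantt charts~\cite{GW}.

Section~\ref{sec:prelim} develops this view for any number of machines. In Section~\ref{sec:three} we show that on three machines only polynomially many rates are needed, which leads to our main algorithmic result, an exact $O(n^2)$ algorithm. In Section~\ref{sec:ptas} we round the rates to obtain a PTAS for arbitrary $m$, which is fully polynomial (an FPTAS) for fixed $m$. In Section~\ref{sec:hard} we prove strong NP-hardness for arbitrary $m$. The exact complexity for fixed $m\ge4$ is not settled here. We close with a table of the old and new results.

\section{Preliminaries}\label{sec:prelim}
We assume that $s$ and all $p_j$ are positive rationals, and write $\opt$ for the optimal value. A job is \emph{balanced} if all its parts finish together. We use the following result of~\cite[Lemmas 1--3 of the arXiv version]{S}: \emph{some optimal schedule has no idle time, has at most one part of each job on each machine, follows one common job order on all machines, and has only balanced jobs.}

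A \emph{plan} is a numbering $1,\dots,n$ of the jobs together with non-empty machine sets $M_1,\dots,M_n$. Put $d_j=|M_j|$, and call $j$ a $d_j$-job. The vectors $L^j$ of \emph{loads} before job $j$ are defined forwards from $L^1=0$:
\[
C_j=s+\frac1{d_j}\Big(p_j+\sum_{i\in M_j}L^j_i\Big),\qquad
L^{j+1}_i=\begin{cases}C_j&i\in M_j,\\ L^j_i&i\notin M_j.\end{cases}
\]
The \emph{weights} $w_j$ (the rates of the introduction) and the vectors $y^j$ of \emph{prices} are defined backwards from $y^{n+1}=0$:
\begin{equation}\label{eq:w}
w_j=\frac1{d_j}\Big(1+\sum_{i\in M_j}y^{j+1}_i\Big),\qquad
y^{j}_i=\begin{cases}w_j&i\in M_j,\\ y^{j+1}_i&i\notin M_j.\end{cases}
\end{equation}
The entries of $y^j$ sum to $n-j+1$. For every machine $i$ let
\[
x_{ij}=C_j-s-L^j_i,\qquad z_{ij}=w_j-y^{j+1}_i,
\]
so that $\sum_{i\in M_j}x_{ij}=p_j$ and $\sum_{i\in M_j}z_{ij}=1$. The \emph{cost} of the plan is $\sum_jC_j$, and a plan of minimum cost is \emph{optimal}. If $x_{ij}>0$ whenever $i\in M_j$, then the plan is a feasible schedule with parts of length $x_{ij}$. We do not require this of a plan, so our exchange arguments need no feasibility checks.

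\begin{lemma}\label{lem:cut}
For every $j\in\{1,\dots,n+1\}$, the cost of a plan equals
\[
\sum_{k<j}C_k+L^j\cdot y^j+\sum_{k\ge j}w_k(p_k+d_ks).
\]
In particular it equals $\sum_kw_k(p_k+d_ks)$. In an optimal plan, $L^j_i<L^j_h$ implies $y^j_i\ge y^j_h$.
\end{lemma}
\begin{proof}
Both $C_j+L^{j+1}\cdot y^{j+1}$ and $L^j\cdot y^j+w_j(p_j+d_js)$ are equal to
\begin{equation}\label{eq:local}
d_jC_jw_j+\sum_{i\notin M_j}L^j_iy^{j+1}_i.
\end{equation}
So the expression does not depend on $j$, and for $j=n+1$ it is the cost. Exchanging the names $i$ and $h$ in $M_j,\dots,M_n$ changes it by $(L^j_h-L^j_i)(y^j_i-y^j_h)$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:move}
If $d_j\ge2$, then removing machine $i$ from $M_j$ changes the cost by $\frac{d_j}{d_j-1}x_{ij}z_{ij}-sy_i^{j+1}$. Adding a machine $i\notin M_j$ to $M_j$ changes the cost by $sy^{j+1}_i-\frac{d_j}{d_j+1}x_{ij}z_{ij}$.
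\end{lemma}
\begin{proof}
Only the part~\eqref{eq:local} of the cost depends on $M_j$. Write $d=d_j$, $t=C_j-s$, $w=w_j$, $L=L^j_i$ and $y=y^{j+1}_i$. With upper signs for adding and lower signs for removing, the change is
\[
\frac{(dt\pm L)(dw\pm y)}{d\pm1}-dtw\mp Ly\pm sy=\mp\frac{d}{d\pm1}(t-L)(w-y)\pm sy.\qedhere
\]
\end{proof}

Call an optimal plan \emph{canonical} if it minimises $\sum_jd_j$ among optimal plans, $p_1\le\dots\le p_n$, and $w_1\ge\dots\ge w_n$. In such a plan $w_j$ is the largest entry of $y^j$.

\begin{lemma}\label{lem:canon}
Any plan can be turned in polynomial time into a feasible schedule of no greater cost, and optimal plans have cost $\opt$. A canonical plan exists, and every canonical plan has $x_{ij}>0$ and $z_{ij}>0$ for all $j$ and $i\in M_j$.
\end{lemma}
\begin{proof}
Suppose that $x_{ij}\le0$ or $z_{ij}\le0$ for some $i\in M_j$. Both families have a positive sum over $M_j$, so $d_j\ge2$ and there are $i,h\in M_j$ with $x_{ij}z_{hj}\le0$. Exchange the names $i$ and $h$ in $M_{j+1},\dots,M_n$, which does not affect the cost, and remove $i$ from $M_j$. By Lemma~\ref{lem:move} the cost does not increase. After fewer than $nm$ repetitions we have a feasible schedule. Conversely, the optimal schedule quoted from~\cite{S} is a plan.

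The same argument shows that an optimal plan with minimum $\sum_jd_j$ has $x_{ij},z_{ij}>0$ for $i\in M_j$. Its weights therefore decrease strictly along every machine. Sorting the jobs by non-increasing weight thus preserves the order on every machine, and hence all weights. Finally, assigning the processing times to these positions in non-decreasing order does not increase $\sum_jw_j(p_j+d_js)$.
\end{proof}

\begin{lemma}\label{lem:spread}
In a canonical plan, any two entries of $y^j$ differ by at most $1$. Hence a 1-job $j$ uses a machine whose price in $y^{j+1}$ is minimum.
\end{lemma}
\begin{proof}
Suppose $y^j_i<w_j-1$. If some job before $j$ uses machine $i$, then the last such job $u$ has $z_{iu}=w_u-y^j_i>1$. This is impossible, since the numbers $z_{hu}$, $h\in M_u$, are positive with sum $1$. Otherwise replace $M_j$ by $\{i\}$. This lowers $w_j$ and raises only the price of machine $i$, which no earlier job uses. No weight and no $d_k$ increases, so the cost drops, a contradiction.
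\end{proof}

If $y^j_i=y^j_h$, then exchanging the names $i$ and $h$ in $M_1,\dots,M_{j-1}$ changes no weight, and keeps a canonical plan canonical. We refer to this as \emph{renaming}.

\section{An $O(n^2)$ time algorithm for three machines}\label{sec:three}
Let $m=3$ and fix a canonical plan. A job is \emph{split} if $d_j\ge2$. It is convenient to regard $n+1$ as a 3-job of weight $0$. The \emph{shape} of a price vector is the vector up to permuting its entries and adding a common constant. The index $j$ and the shape determine $y^j$ up to a permutation.

If $v$ is split, then $y^v$ has shape $(0,b,b)$ with $0\le b\le1$. We call $b=b_v$ the \emph{gap} of $v$. A 3-job has gap $0$. Going backwards from $v$ through a run of 1-jobs, Lemma~\ref{lem:spread} gives the shapes
\[
(0,b,b),\quad(1,b,b),\quad(1,1+b,b),\quad(0,b,b),\quad\dots
\]
By renaming we may assume that the 1-jobs of each run visit the machines in this cyclic order. The first part of the next lemma extends an exchange argument for two machines~\cite[Lemma 5]{S}.

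\begin{lemma}\label{lem:steps}
Let $u<v$ be consecutive split jobs and $b=b_v$. There are at most two 1-jobs between them. If $u$ is a 2-job, then the step from $v$ back to $u$ has one of four types:
\begin{center}\upshape
\begin{tabular}{cccc}
type&1-jobs in between&entries of the shape of $y^{u+1}$ used by $u$&$b_u$\\\hline
I&0&$0,\ b$&$(1-b)/2$\\
II&0&$b,\ b$&$b+1/2$\\
III&1&$b,\ b$&$b-1/2$\\
IV&1&$1,\ b$&$1-b/2$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Suppose that $u+1,u+2,u+3$ are 1-jobs, and let $h_i$ be the one on machine $i$. Write $w=w_u$ and $d=d_u$. For $i\in M_u$, job $h_i$ has weight $w-z_{iu}$. Move the set $M_u$ behind the three singletons. Its position now has weight $w-1$, the $d$ singletons contained in it have weight $w$, and $y^u$ is unchanged. Give the split position to the longest $h_i$ with $i\in M_u$, and give these $d$ singletons to the other such jobs and to $u$. By Lemma~\ref{lem:cut} the cost changes by
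\[
\sum_{i\in M_u}z_{iu}p_{h_i}-\max_{i\in M_u}p_{h_i}-(d-1)s<0,
\]
a contradiction.

Next suppose that $u$ is a 2-job and that there are two 1-jobs in between, so $y^{u+1}$ has shape $(1,1+b,b)$. On this scale $w_u\ge1+b$, as $w_u$ is the largest weight so far, and $w_u\le1+b$, as two of the prices plus $1$ sum to at most $2+2b$ unless $u$ avoids the price $b$, in which case Lemma~\ref{lem:spread} applies. So $w_u=1+b$. On two of the three machines $z_{iu}$ then equals $0$ and $1$, respectively. Job $u$ uses one of them, contradicting $0<z_{iu}<1$.

The table lists the remaining possibilities, with $b_u$ computed from~\eqref{eq:w}.
\end{proof}

The four maps in the table can still generate exponentially many gaps. The next two lemmas rule this out.

\begin{lemma}\label{lem:I}
In a step of type I we have $b_v<3/4$.
\end{lemma}
\begin{proof}
We may assume $b=b_v>0$, so $v$ is a 2-job. Let $M_u=\{1,2\}$, $M_v=\{2,3\}$ and $y^v=(y,y+b,y+b)$. Since $z_{2u}=(1-b)/2$ is positive, machine 3 has the strictly lowest price in $y^u$. By Lemma~\ref{lem:cut} and renaming, $L^u_1\le L^u_2\le L^u_3$. Put $x=x_{2u}$. Then $0<x\le p_u/2\le p_v/2$ and $C_u=L^u_2+x+s$, so
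\[
x_{1v}=\tfrac12(p_v+L^u_3-C_u)\ge\tfrac12(x-s),\qquad z_{1v}=b.
\]
Neither removing machine 2 from $M_u$ nor adding machine 1 to $M_v$ lowers the cost. By Lemma~\ref{lem:move},
\[
x(1-b)\ge s(y+b)\qquad\text{and}\qquad sy\ge\tfrac13b(x-s).
\]
Hence $x(1-b)\ge\frac13bx+\frac23bs>\frac13bx$, that is, $b<3/4$.
\end{proof}

Call a step \emph{exceptional} if it has type IV and $1/2<b_v<1$.

\begin{lemma}\label{lem:IV}
Let $t<u<v$ be consecutive split jobs, where $t$ is a 2-job. If the step from $v$ to $u$ is exceptional, then so is the step from $u$ to $t$.
\end{lemma}
\begin{proof}
Let $b=b_v$, $y^{u+1}=(y+1,y+b,y+b)$ and $M_u=\{1,2\}$. We have $b_u=1-b/2\in(\frac12,\frac34)$, so it suffices to exclude types I--III for the step from $u$ to $t$. Type II would give a gap larger than $1$.

In type I, job $t=u-1$ uses machine 3 and one machine of $u$. Then $L^{u+1}_3=C_t<C_u=L^{u+1}_1$, while $y^{u+1}_3<y^{u+1}_1$. This contradicts Lemma~\ref{lem:cut}.

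In type III, the jobs $t$, $t+1$, $u$ use the sets $\{1,2\},\{3\},\{1,2\}$. Their weights, less $y$, are $\frac{3+b}2$, $1+b$, $1+\frac b2$. Let them use $\{1\},\{2,3\},\{2,3\}$ instead. The weights, less $y$, become $2$, $1+b$, $\frac12+b$, and the sum of $w_k(p_k+d_ks)$ over these three jobs changes by
\[
\tfrac12(1-b)(p_t-p_u)-(1-b)s<0.
\]
The prices $y^t$, less $y$, change from $(\frac{3+b}2,\frac{3+b}2,1+b)$ to $(2,1+b,1+b)$. By renaming beforehand we may assume $L^t_1\le L^t_2$, and then $L^t\cdot y^t$ does not increase. By Lemma~\ref{lem:cut} the cost drops, a contradiction.
\end{proof}

Define $\beta_0=0$ and $\beta_{k+1}=(1-\beta_k)/2$, so that $\beta_1=\frac12$ and $\frac14\le\beta_k\le\frac12$ for all $k\ge1$. Let
\[
\mathcal B_\ell=\{\beta_k,\ \beta_k+\tfrac12\ :\ 0\le k\le\ell\}.
\]

\begin{lemma}\label{lem:gaps}
If $\ell\ge1$, $b_v\in\mathcal B_\ell$, and the step from $v$ to the 2-job $u$ is not exceptional, then $b_u\in\mathcal B_{\ell+1}$.
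\end{lemma}
\begin{proof}
An element of $\mathcal B_\ell$ that is at most $\frac12$ has the form $\beta_k$, one that is at least $\frac12$ has the form $\beta_k+\frac12$, with $k\le\ell$ in both cases, and none lies in $(\frac12,\frac34)$. In type I, Lemma~\ref{lem:I} therefore gives $b_v=\beta_k$, and $b_u=\beta_{k+1}$. Type II needs $b_v\le\frac12$ and type III needs $b_v\ge\frac12$, so both stay in $\mathcal B_\ell$. In type IV, either $b_v=\beta_k$ and $b_u=\beta_{k+1}+\frac12$, or $b_v=1$ and $b_u=\frac12$.
\end{proof}

Thus, going backwards from any 3-job, the gaps stay in $\mathcal B:=\mathcal B_{n+1}$ until the first exceptional step. From there on all steps are exceptional, until we meet another 3-job or only 1-jobs remain.

\begin{theorem}\label{thm:three}
The problem $P3|s,split|\sum C_j$ can be solved with $O(n^2)$ arithmetic operations on numbers of polynomial length.
\end{theorem}
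\begin{proof}
Sort the jobs by processing time. For $1\le j\le n+1$, suppose that $y^j$ is the vector of shape $(0,b,b)$ with sum $n-j+1$. Any fixed choice of $M_1,\dots,M_{j-1}$ then has a \emph{value} $\sum_{k<j}w_k(p_k+d_ks)$, which is an affine function of $b$. For increasing $j$ we compute values $f_j(b)$ for $b\in\mathcal B$ and $g_j(b)$ for $b\in[\frac12,1]$. They are minima over the following options, read backwards from $j$, where options that need more than $j-1$ jobs are omitted:
\begin{enumerate}
\item[(a)] all jobs before $j$ are 1-jobs, in cyclic order (value $0$ if $j=1$);
\item[(b)] at most two 1-jobs in cyclic order, then a 3-job $u$, continued by $f_u(0)$;
\item[(c)] if $b\ge\frac12$, a step of type IV, continued by $g_{j-2}(1-b/2)$;
\item[(d)] a step of any type to a job $u$ with gap $b'\in\mathcal B$, continued by $f_u(b')$.
\end{enumerate}
For $g_j$ we allow (a)--(c), and for $f_j$ we allow (a)--(d). The number $f_{n+1}(0)$ is the cost of some plan. By Lemmas~\ref{lem:steps}, \ref{lem:IV} and~\ref{lem:gaps}, a canonical plan is among those considered. So $f_{n+1}(0)=\opt$.

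For each $j$, options (a) and (b) give at most four affine functions, which are found in $O(n)$ time. By induction $g_j$ is concave and piecewise linear, with at most four more pieces than $g_{j-2}$. Its ordered list of pieces is obtained from that of $g_{j-2}$ in $O(n)$ time, and one scan evaluates it at all relevant points of the sorted set $\mathcal B$. With the steps inside $\mathcal B$ tabulated in advance, option (d) takes constant time for each of the $O(n)$ gaps. The total is $O(n^2)$.

Backtracking yields an optimal plan, and the procedure of Lemma~\ref{lem:canon} turns it into a schedule in $O(n)$ rounds of $O(n)$ operations. Every affine function that occurs is the value of a fixed choice of sets, and~\eqref{eq:w} divides only by $1$, $2$ or $3$. Hence all coefficients and breakpoints have polynomial length.
\end{proof}

\section{An approximation scheme for any number of machines}\label{sec:ptas}
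Read backwards, all jobs have unit length and setups take no time. This makes the reversed problem suitable for geometric rounding of completion times, a standard tool for min-sum objectives~\cite{A}.

Let $p_1\le\dots\le p_n$. A \emph{reverse schedule} consists of numbers $\zeta_{ij}\ge0$ and $w_j$ such that $\sum_i\zeta_{ij}=1$ for all $j$, and $\sum_{k\ge j}\zeta_{ik}\le w_j$ for all $i\in M_j:=\{i:\zeta_{ij}>0\}$. Its \emph{value} is $\sum_jw_j(p_j+s|M_j|)$. A canonical plan gives a reverse schedule of value $\opt$, with $\zeta_{ij}=z_{ij}$ for $i\in M_j$. For the converse we adapt the linear programming argument of~\cite[Lemma 3]{S}.

\begin{lemma}\label{lem:reverse}
A reverse schedule can be turned in polynomial time into a feasible schedule whose cost is at most its value.
\end{lemma}
\begin{proof}
Fix the sets $M_j$ and minimise the value over the $n+\sum_j|M_j|$ variables $w_j$ and $\zeta_{ij}$, $i\in M_j$. Apart from non-negativity, this linear program has exactly as many constraints as variables. Take an optimal vertex. If some $\zeta_{ij}$ is zero, delete $i$ from $M_j$ and repeat. This does not increase the value. Otherwise all $n+\sum_j|M_j|$ constraints are tight, and the $w_j$ satisfy~\eqref{eq:w}. The value is then the cost of a plan, and Lemma~\ref{lem:canon} applies.
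\end{proof}

\begin{theorem}\label{thm:ptas}
The problem $P|s,split|\sum C_j$ has a PTAS. For every fixed number of machines it has an FPTAS.
\end{theorem}
\begin{proof}
Let $0<\epsilon\le\frac12$, $\rho=1+\epsilon$ and $\tau_h=\rho^h/m$, where the \emph{level} $h$ runs from $0$ until $\tau_h\ge n$. A \emph{height} at level $h$ is a multiple of $\epsilon^2\tau_h$ in $[0,\rho^2\tau_h]$. There are at most $g=\lceil5/\epsilon^2\rceil$ heights per level. Call a reverse schedule \emph{rounded} if it has the following form. The jobs $n,n-1,\dots,1$ are cut into consecutive, possibly empty, blocks $J_0,J_1,\dots$, and $w_j=\rho^2\tau_h$ for $j\in J_h$. Machine $i$ has a height $B_{ih}$ at each level, with $0=B_{i,-1}\le B_{i0}\le B_{i1}\le\cdots$, and
\[
\sum_{j\in J_h}\zeta_{ij}\le B_{ih}-B_{i,h-1}.
\]
These conditions imply the inequalities required of a reverse schedule.

\emph{Approximation ratio.} Take a canonical plan. Its weights lie in $[1/m,n]$. Put job $j$ in $J_h$ for the least $h$ with $w_j\le\tau_h$, so that $\tau_h\le\rho w_j$. Keep the $\zeta_{ij}$, and let $B_{ih}$ be $B_{i,h-1}+\sum_{j\in J_h}\zeta_{ij}$ rounded up to a multiple of $\epsilon^2\tau_h$. Then
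\[
B_{ih}\le\tau_h+\epsilon^2\sum_{l\le h}\tau_l\le(1+\epsilon\rho)\tau_h\le\rho^2\tau_h.
\]
So some rounded reverse schedule has value at most $\rho^3\opt$.

\emph{Running time.} Let $\pi(k,\mathcal S)$ be the least number of parts needed to fit $k$ unit jobs on machines whose capacities form the multiset $\mathcal S$. Then $\pi(0,\mathcal S)=0$ and
\[
\pi(k,\mathcal S)=\min\big\{k'+|\mathcal S'|-1+\pi(k-k',\mathcal S\setminus\mathcal S')\big\},
\]
where the minimum is over $1\le k'\le k$ and $\mathcal S'\subseteq\mathcal S$ with total capacity at least $k'$, and is infinite if there is no such choice. Indeed, a connected component of the job--machine incidence graph with $k'$ jobs and machines $\mathcal S'$ has at least $k'+|\mathcal S'|-1$ edges. Conversely, filling these machines one after another, as in McNaughton's rule~\cite{M}, creates at most that many parts.

A best rounded reverse schedule is now a shortest path. A node records the level, the number of jobs placed, and the multiset of the $m$ heights. An arc into level $h$ specifies $|J_h|$ and the multiset of pairs $(B_{i,h-1},B_{ih})$. Its length is $\rho^2\tau_h\big(\sum_{j\in J_h}p_j+s\,\pi(|J_h|,\mathcal S)\big)$, where $\mathcal S$ consists of the differences $B_{ih}-B_{i,h-1}$. At each level there are at most
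\[
\Lambda=\min\{(m+1)^{g^2},\ (g^2+1)^m\}
\]
multisets of at most $m$ pairs. The whole computation, including Lemma~\ref{lem:reverse}, is polynomial in the input size, $m$, $1/\epsilon$ and $\Lambda$.

\emph{Many machines.} It remains to allow for $m$ being given in binary. If $m\ge(n+2)/\epsilon$, put $b=\lfloor\epsilon m/(n+2)\rfloor$ and $m'=\lfloor m/b\rfloor\le2(n+2)/\epsilon$. Apply the scheme to $m'$ machines and processing times $p_j/b$, and use $b$ copies of each machine. To bound the loss, take an optimal schedule for the original instance, and let $a_i\in\mathbb R^n$ list the amounts of work done by machine $i$. By Carath\'eodory's theorem, their average $p/m$ is a convex combination $\sum_i\lambda_ia_i$ with at most $n+1$ non-zero terms. Take $\lceil\lambda_i(m'-n-1)\rceil$ copies of machine $i$. These are at most $m'$ machines, and they process at least $(m'-n-1)p/m\ge(1-\epsilon)p/b$. Stretching time shows that the smaller instance has optimal value at most $\opt/(1-\epsilon)$.
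\end{proof}

\section{Hardness for an arbitrary number of machines}\label{sec:hard}
\begin{theorem}\label{thm:hard}
The problem $P|s,split|\sum C_j$ is strongly NP-hard. It has no FPTAS unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

We reduce from \textsc{Max-Cut}: given an unweighted graph $\Gamma$ and an integer $\kappa$, is there a cut with at least $\kappa$ edges? This problem is NP-complete~\cite{GJS}. Let $\Gamma$ have vertices $1,\dots,\nu$ and edges numbered $1,\dots,\mu$, with $\mu\ge1$.

The idea is to force jobs of nearly equal length into a grid, in which every job uses about $D$ machines, and to expand the cost in powers of $1/D$. The terms of order $D^{-1}$ enforce the grid. The terms of order $D^{-2}$ fix all $d_j$, up to one binary choice for each vertex and each edge. The terms of order $D^{-3}$ count the edges in a cut.

We use two integer parameters. First $K$ is chosen as a sufficiently large polynomial in the size of $\Gamma$. Then $D$ is chosen as a sufficiently large polynomial in $K$ and the size of $\Gamma$. \emph{In this section, $O(\cdot)$ hides factors that are polynomial in $K$ and the size of $\Gamma$, and independent of $D$.}

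\paragraph{Arrays.}
Put
\[
R=(\nu+2)(\mu+1),\qquad A=3(\nu+1)(\mu+1),\qquad H=4\mu A,\qquad q=2H+1.
\]
An \emph{array} $X$ has rows $k=1,\dots,R$ and columns $c=-H,\dots,H$, and we set $X_{0,c}=X_{R+1,c}=0$. Define
\[
(\Delta X)_{k,c}=X_{k+1,c}-X_{k,c}\quad(0\le k\le R),\qquad
(\Delta^2X)_{k,c}=X_{k+1,c}-2X_{k,c}+X_{k-1,c}\quad(1\le k\le R).
\]
With the entrywise inner product, $\ip{\Delta^2X}{X'}=-\ip{\Delta X}{\Delta X'}$.

For a vertex $v$ and $0\le e\le\mu$, let $r(v,e)=(\nu+2)e+v$ and $a(v,e)=3((\mu+1)v+e)<A$. Let $\one_c$ be the unit row vector of column $c$. Each vertex and each edge gets an array, which is zero in the rows not mentioned:
\begin{itemize}
\item For a vertex $v$ and $1\le e\le\mu$, the rows $k$ of $\chi^v$ with $r(v,e-1)<k\le r(v,e)$ equal $\one_{a(v,e)}-\one_{a(v,0)}$.
\item For an edge $e=\{u,v\}$ with $u<v$, row $k_e=(\nu+2)e$ of $\chi^e$ equals $\one_{a(u,e)+1}-\one_{a(v,e)+1}$.
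\end{itemize}
Below, $\alpha$ ranges over all vertices and edges. The non-zero entries of $\Delta\chi^v$ lie in the rows $r(v,e)$ and columns $a(v,e)$, $0\le e\le\mu$. Those of $\Delta\chi^e$ lie in the rows $k_e-1,k_e$ and the two columns of $\chi^e$. For each $\alpha$ they form a single cycle of entries that are alternately $+1$ and $-1$, with two entries in every row and column that it meets. Different cycles share neither a row nor a column.

Let $f_k=k(R+1-k)$ and $Z_{k,c}=-cf_k$, so that $(\Delta^2Z)_{k,c}=2c$. For a vector $\sigma$ with entries $\sigma_\alpha\in\{-\frac12,\frac12\}$ define
\[
Y^*=KZ+\tfrac12\sum_\alpha\chi^\alpha,\qquad Y^\sigma=Y^*+\sum_\alpha\sigma_\alpha\chi^\alpha.
\]
Each $Y^\sigma$ is an integer array with zero row sums. Finally, let
\[
Q(X)=\tfrac12\|\Delta X\|^2+\ip{\Delta^2Y^*}{X}=\tfrac12\|\Delta X-\Delta Y^*\|^2-\tfrac12\|\Delta Y^*\|^2.
\]

\begin{lemma}\label{lem:closest}
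All $Y^\sigma$ have the same value $Q(Y^\sigma)=Q_0$. Every other integer array $Y$ with zero row sums has $Q(Y)\ge Q_0+\frac12$.
\end{lemma}
\begin{proof}
The entries of $\Delta Y^*$ lie in $\mathbb Z+\frac12$ on the cycles and in $\mathbb Z$ elsewhere. So $\|\Delta Y-\Delta Y^*\|^2$ is smallest when the difference is $\pm\frac12$ on the cycles and zero elsewhere, and is at least $1$ larger otherwise. The difference has zero row and column sums. In the first case its signs therefore alternate along every cycle, which means that $Y=Y^\sigma$ for some $\sigma$.
\end{proof}

\paragraph{The instance.}
There are $m=qD$ machines and $n=qR$ \emph{short} jobs $(k,c)$, with processing times $D+\delta_{k,c}$, where
\[
\delta_{k,c}=2Kqk+(\Delta^2Y^*)_{k,c}+\theta_{k,c}/D.
\]
The array $\theta$ will be chosen at the end. It does not depend on $D$, and its entries are $O(1)$. Thus $\delta_{k,c}$ is within $2$ of $2K(qk+c)$, so these numbers are positive and increase strictly in lexicographic order. We add $N=D^4$ \emph{long} jobs of length $P=m^2(n+N)^2$, and set $s=q/(2N)<1$.

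In a canonical plan the long jobs come last, and each of them uses all machines. To see this, note that the largest price is at least the average price, so $w_j\ge(n+N-j+1)/m$ for all $j$. The plan with $d_j=m$ for all $j$ attains all these bounds, and has $s\sum_jd_jw_j<(n+N)^2$. The last long job with $d_j<m$ would exceed its bound by $1/d_j-1/m\ge1/m^2$, at an extra cost of at least $P/m^2=(n+N)^2$.

From now on we consider only plans that end with the long jobs on all machines. The long jobs add $N/m$ to the weight of every short job. We let $j$ range over the short jobs, and let $w_j$ denote the weight without this term. Since $sN/m=1/(2D)$ and $d_jw_j\le n$, the cost is
\begin{equation}\label{eq:short}
\text{const}+\sum_jw_j(D+\delta_j)+\frac1{2D}\sum_jd_j+O(D^{-4}).
\end{equation}
Here and below, ``const'' stands for a number that is independent of the plan and computable in polynomial time. We describe a plan by the arrays
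\[
\eta_{k,c}=d_{k,c}-D,\qquad\omega_{k,c}=D^2w_{k,c}-D(R+1-k).
\]

\paragraph{Forcing the grid.}
We use a sum-of-squares identity of the kind familiar from~\cite{EEI}: if $t_{\ell+1}=0$, then
\begin{equation}\label{eq:sq}
\sum_{a=1}^\ell t_a(t_a-t_{a+1})=\tfrac12t_1^2+\tfrac12\sum_{a=1}^\ell(t_a-t_{a+1})^2.
\end{equation}
For a machine $i$ with $\ell$ short jobs, let $W_1,\dots,W_\ell$ be their weights multiplied by $D$, in processing order, and let $W_{\ell+1}=0$. Put
\[
E_i=(W_1-R)^2+\sum_{a=1}^\ell(W_a-W_{a+1}-1)^2,\qquad E=\sum_iE_i.
\]
Write $\sum_jw_j=\sum_j\sum_{i\in M_j}w_jz_{ij}$ and apply~\eqref{eq:sq} on every machine. Since the numbers $W_1$ of all machines sum to $Dn$, this gives $D\sum_jw_j+\frac1{2D}\sum_jd_j=\text{const}+E/(2D)$. So the cost~\eqref{eq:short} equals
\begin{equation}\label{eq:F}
\text{const}+F/D^2+O(D^{-4}),\qquad\text{where }F=\tfrac12DE+\ip\delta\omega.
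\end{equation}
In particular, a canonical plan minimises $F$ up to $O(D^{-2})$. Call a plan \emph{layered} if every machine processes exactly one short job of each row, in the order of the rows.

\begin{lemma}\label{lem:layered}
A canonical plan is layered, and all entries of $\eta$ and $\omega$ are $O(1)$.
\end{lemma}
\begin{proof}
Giving each column $D$ machines of its own yields $E=0$ and $\omega=0$. Hence a canonical plan has $F\le1$. As $\delta_j>0$ and $\omega_j\ge-DR$, it follows that $E=O(1)$. From $D-d_j=\sum_{i\in M_j}(Dz_{ij}-1)$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:eta}
\eta_j^2\le mE,
\end{equation}
so $d_j=D+O(\sqrt D)$.

Call machine $i$ \emph{good} if $(n+1)\sqrt{E_i}<\frac14$. All but $O(1)$ machines are good. Since
\[
(W_1-R)-\sum_{a=1}^\ell(W_a-W_{a+1}-1)=\ell-R,
\]
a good machine has $\ell=R$, and $|W_a-(R+1-a)|\le R\sqrt{E_i}<\frac14$ for all $a$. Every job $j$ has a machine with $E_i\le E/d_j\le2E/D$, and this machine is good. The job has the same position $a$ on all its good machines, because $w_j$ determines $a$. The jobs of position $a$ have $m+O(1)$ parts in total, so there are exactly $q$ of them. Since the weights are non-increasing, they are the jobs of row $a$.

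Consequently $|\omega_j|\le DR\sqrt{2E/D}=O(\sqrt{DE})$. Now $F\le1$ gives $DE\le2+O(\sqrt{DE})$, so $DE=O(1)$. Hence all machines are good, $\omega_j=O(1)$, and $\eta_j=O(1)$ by~\eqref{eq:eta}.
\end{proof}

\paragraph{Forcing the numbers of parts.}
In a layered plan, let $\omega^i_k$ be the entry of $\omega$ for the $k$th job on machine $i$, with $\omega^i_0=\omega^i_{R+1}=0$. Recurrence~\eqref{eq:w} becomes
\begin{equation}\label{eq:rec}
(D+\eta_{k,c})\,\omega_{k,c}=-D\eta_{k,c}+\sum_{i\in M_{k,c}}\omega^i_{k+1}.
\end{equation}
The rows of $\eta$ sum to zero. Summing~\eqref{eq:rec} over $c$ and using backward induction on $k$ gives
\begin{equation}\label{eq:rowsum}
\sum_c\omega_{k,c}=-\frac1D\sum_c\eta_{k,c}\,\omega_{k,c}.
\end{equation}
Moreover,
\begin{equation}\label{eq:F2}
F=\frac1{2D}\sum_i\sum_{k=0}^R(\omega^i_{k+1}-\omega^i_k)^2+\ip\delta\omega=\ip{\delta-\eta}{\omega}.
\end{equation}
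The first equality is the definition of $E$. For the second, write~\eqref{eq:rec} as $-D\eta_{k,c}=\sum_{i\in M_{k,c}}(\omega^i_k-\omega^i_{k+1})$, multiply by $\omega_{k,c}$, sum, and use~\eqref{eq:sq}.

Call a layered plan \emph{tidy} if the jobs of each row, in the order of the columns, occupy consecutive intervals of machines. A tidy plan is determined by the integer array $Y_{k,c}=-\sum_{l\ge k}\eta_{l,c}$, which has zero row sums. Every $Y^\sigma$ arises in this way, with $\eta=O(1)$. In a tidy plan with $\eta=O(1)$, all but $O(1)$ machines stay in one column throughout. So \eqref{eq:rec}--\eqref{eq:F2} give
\begin{equation}\label{eq:first}
\omega=Y+O(1/D),\qquad F=Q(Y)+O(1/D).
\end{equation}

\begin{lemma}\label{lem:tidy}
For some $\sigma$, the tidy plan with $Y=Y^\sigma$ is optimal.
\end{lemma}
\begin{proof}
Take a canonical plan. By~\eqref{eq:first} it has $F\le Q_0+O(1/D)$. Each row of $\omega$ is non-increasing. By the rearrangement inequality, $\sum_i(\omega^i_{k+1}-\omega^i_k)^2$ does not increase if we pair the two lists in sorted order. That pairing matches $(k,c)$ with $(k+1,c)$ at least $D-O(1)$ times. Hence \eqref{eq:rowsum} and~\eqref{eq:F2} give $F\ge Q(\omega)-O(1/D)$, and therefore
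\[
\|\Delta\omega-\Delta Y^*\|^2\le q(R+1)/4+1.
\]
So the entries of $\omega-KZ$ are bounded by a polynomial in the size of $\Gamma$ alone. Since $Z_{k,c}-Z_{k,c+1}\ge1$, our choice of $K$ ensures $\omega_{k,c}-\omega_{k,c+1}\ge3$.

We claim that completion times increase strictly along each row. Suppose that $j=(k,c)$ and $j'=(k,c+1)$ have $C_j\ge C_{j'}$. Take $i\in M_{j'}$, and write $x=x_{ij'}>0$ and $z=z_{ij'}=1/D+O(D^{-2})$. Remove $i$ from $M_{j'}$. As $M_j$ and $M_{j'}$ are disjoint, $C_j$ and $w_j$ do not change, and now $x_{ij}\ge x$ and $z_{ij}\ge z+3/D^2$. Then add $i$ to $M_j$. The two setup terms in Lemma~\ref{lem:move} cancel, so the cost changes by at most
\[
x\Big(\frac{d_{j'}}{d_{j'}-1}\,z-\frac{d_j}{d_j+1}\Big(z+\frac3{D^2}\Big)\Big)=x\big(-D^{-2}+O(D^{-3})\big)<0.
\]
This proves the claim.

Now apply Lemma~\ref{lem:cut} between rows $k$ and $k+1$. If machine $i$ is in a smaller column than machine $h$ in row $k$, then it is not in a larger column in row $k+1$. So the numbers of machines that pass between any two jobs of consecutive rows are those of the tidy plan with the same $\eta$. By~\eqref{eq:w} that plan has the same weights, and is optimal too. By~\eqref{eq:first} and Lemma~\ref{lem:closest}, its array is some $Y^\sigma$.
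\end{proof}

\paragraph{Counting the cut.}
It remains to compare the tidy plans with $Y=Y^\sigma$. Write $\xi=Y-Y^*=\sum_\alpha\sigma_\alpha\chi^\alpha$. For $c<H$ define
\[
(\partial X)_{k,c}=X_{k,c+1}-X_{k,c},\qquad(SX)_{k,c}=\sum_{c'\le c}(\Delta^2X)_{k,c'},\qquad G_c=H(H+1)-c(c+1)>0.
\]
Then $(SZ)_{k,c}=-G_c$. For $2\le k\le R$, the interval of job $(k-1,c)$ ends exactly $-(SY)_{k,c}$ machines later than that of job $(k,c)$. This number is positive for our choice of $K$, and is $O(1)$. That many machines of $(k-1,c)$ continue with $(k,c+1)$, and all its other machines continue with $(k,c)$. So \eqref{eq:rec} and~\eqref{eq:first} give
\begin{equation}\label{eq:second}
\omega_{k,c}-\omega_{k+1,c}=-\eta_{k,c}+\frac1D\Big(\eta_{k,c}^2-(SY)_{k+1,c}(\partial Y)_{k+1,c}\Big)+O(D^{-2}),
\end{equation}
where the product is omitted if $k=R$ or $c=H$. Since the first row of $\xi$ is zero,
\[
U_{k,c}:=\sum_{l=1}^k(\Delta^2Y^*-\eta)_{l,c}=-Y^*_{k,c}-\xi_{k+1,c}.
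\]
Summation by parts gives $\ip{\Delta^2Y^*-\eta}{\omega}=\sum_{k,c}U_{k,c}(\omega_{k,c}-\omega_{k+1,c})$. In the same way, and by~\eqref{eq:sq}, $-\ip U\eta=\ip{\Delta^2Y^*-\eta}{Y}=Q(Y)=Q_0$. Substituting \eqref{eq:rowsum} and~\eqref{eq:second} in $F=\ip{\delta-\eta}\omega$, we obtain
\begin{equation}\label{eq:third}
F=Q_0+\frac1D\big(\ip\theta Y+T(\sigma)\big)+O(D^{-2}),
\end{equation}
where
\[
T(\sigma)=\sum_{k,c}\big(\eta_{k,c}^2U_{k,c}-2Kqk\,\eta_{k,c}Y_{k,c}\big)
+\sum_{k=2}^R\sum_{c<H}(SY)_{k,c}\,(Y^*_{k-1,c}+\xi_{k,c})\,(\partial Y)_{k,c}.
\]
Note that $T$ depends on neither $D$ nor $\theta$.

\begin{lemma}\label{lem:T}
One can compute in polynomial time an affine function $\lambda$, whose coefficients are $O(1)$ and multiples of $\frac18$, such that for all $\sigma$
\[
T(\sigma)=\lambda(\sigma)+KH(H+1)\Big(\sum_{e=\{u,v\},\,u<v}\sigma_e(\sigma_v-\sigma_u)+\gamma(\sigma)\Big),\qquad|\gamma(\sigma)|\le\tfrac1{16}.
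\]
\end{lemma}
\begin{proof}
Each term of the first sum in $T$ involves one column, and hence at most one $\sigma_\alpha$. As $\sigma_\alpha$ takes only two values, the term is affine in $\sigma$. In the second sum, substitute $Y=Y^*+\xi$ and expand. The terms of degree at most one in $\xi$ are affine. In the terms of degree two, replace $Y^*$ by $KZ$, and drop the terms of degree three. The resulting error is bounded by a polynomial in the size of $\Gamma$ alone, so it is at most $KH(H+1)/32$. What remains is $K\,B(\xi,\xi)$, where
\[
B(X,X')=-\sum_{k=2}^R\sum_{c<H}\Big(G_cX_{k,c}(\partial X')_{k,c}+(SX)_{k,c}\big(f_kX'_{k,c}+cf_{k-1}(\partial X')_{k,c}\big)\Big).
\]
The terms $\sigma_\alpha^2B(\chi^\alpha,\chi^\alpha)$ are constant, and we include them in $\lambda$. All entries of the arrays involved are multiples of $\frac12$, and $T$ is at most cubic in them, which gives the claim about the coefficients. For $\alpha\ne\alpha'$, the coefficient of $\sigma_\alpha\sigma_{\alpha'}$ in $B(\xi,\xi)$ is $J_{\alpha\alpha'}=B(\chi^\alpha,\chi^{\alpha'})+B(\chi^{\alpha'},\chi^\alpha)$.

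For a vertex $v$, the arrays $\chi^v$, $\partial\chi^v$ and $S\chi^v$ vanish outside the columns $a(v,0)-1,\dots,a(v,\mu)$. These ranges are disjoint, so $J=0$ for two vertices. For an edge $e$, the three arrays vanish outside the rows $k_e-1,k_e,k_e+1$, so $J=0$ for two edges.

Now take a vertex $t$ and an edge $e=\{u,v\}$ with $u<v$. Let $l=a(u,e)+1$, $l'=a(v,e)+1$ and $\phi=\one_l-\one_{l'}$. The rows $k_e-1,k_e,k_e+1$ of $\chi^t$ all equal $\psi=\one_{a(t,e)}-\one_{a(t,0)}$, so $S\chi^t$ vanishes in row $k_e$. In the same three rows, $S\chi^e$ equals $1,-2,1$ on the columns $l\le c<l'$, and it is zero elsewhere. The second differences of $f$ equal $-2$, so
\[
J_{te}=-\sum_{c<H}G_c\big(\phi_c(\partial\psi)_c+\psi_c(\partial\phi)_c\big)+2\sum_{l\le c<l'}\big(c\,\psi_{c+1}-(c-1)\psi_c\big).
\]
The support of $\psi$ consists of multiples of $3$, while $l\equiv l'\equiv1\pmod3$. The second sum therefore telescopes to $(l'-1)\psi_{l'}-(l-1)\psi_l=0$, and in the first sum only the products $\psi_c\phi_{c+1}$ survive. We find
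\[
J_{ue}=-G_{a(u,e)},\qquad J_{ve}=G_{a(v,e)},\qquad J_{te}=0\ \text{ for }t\notin e.
\]
For $0\le a<A$, the ratio $G_a/(H(H+1))$ is within $A^2/H^2=1/(16\mu^2)$ of $1$. Replacing these $2\mu$ ratios by $1$ adds at most $\frac1{32}$ to $|\gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The arrays $\chi^\alpha$ have disjoint supports and non-zero entries $\pm1$. Using one entry for each $\alpha$, choose $\theta$ such that $\ip\theta{\chi^\alpha}$ is minus the coefficient of $\sigma_\alpha$ in $\lambda$. Then $\ip\theta{Y^\sigma}+\lambda(\sigma)$ does not depend on $\sigma$. By \eqref{eq:F}, \eqref{eq:third} and Lemma~\ref{lem:T}, there is a number $V$, computable in polynomial time, such that the tidy plan of $Y^\sigma$ has cost
\[
V+\frac{KH(H+1)}{D^3}\Big(\sum_{e=\{u,v\},\,u<v}\sigma_e(\sigma_v-\sigma_u)+\gamma'(\sigma)\Big),\qquad|\gamma'(\sigma)|\le\tfrac18.
\]
The signs of the vertices define a cut. With the best choice of $\sigma_e$, an edge contributes $-\frac12$ if it is in this cut and $0$ otherwise. By Lemma~\ref{lem:tidy}, $\Gamma$ has a cut with at least $\kappa$ edges if and only if
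\[
\opt\le V+\frac{KH(H+1)}{D^3}\Big(\frac14-\frac\kappa2\Big).
\]
The numbers of jobs and machines are polynomial in the size of $\Gamma$. After multiplication by $8N$, the processing times and the setup time are polynomially bounded integers. This proves strong NP-hardness. Before scaling, $\opt$ is polynomially bounded and differs from the threshold by at least $1/(8D^3)$, so an FPTAS would decide \textsc{Max-Cut} in polynomial time.
\end{proof}

\section{Epilogue}
Table~\ref{tab} shows what is now known about total completion time with job splitting and uniform setup times. For arbitrary $m$, Theorem~\ref{thm:hard} shows that the PTAS of Theorem~\ref{thm:ptas} cannot be made fully polynomial unless $\mathrm P=\mathrm{NP}$.

The exact complexity for fixed $m\ge4$ remains open. Section~\ref{sec:three} uses that on three machines a single number describes the shape of the prices at a split job, which is false on four. The reduction of Section~\ref{sec:hard}, on the other hand, needs $m$ to grow with the graph.

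\begin{table}[ht]
\centering
\caption{Minimising total completion time with job splitting and uniform setup times}\label{tab}
\medskip
\begin{tabular}{lll}
Machines&Earlier work&This paper\\\hline\hline
$m=2$&exact, $O(n\log n)$~\cite{S}&\\
$m=3$&complexity open; PTAS~\cite{S}&exact, $O(n^2)$\\
fixed $m\ge4$&complexity open; PTAS~\cite{S}&complexity open; FPTAS\\
$m$ in the input&complexity open; $2$-approximation~\cite{CVV}&strongly NP-hard; PTAS\\\hline
\end{tabular}
\end{table}

\end{document}
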